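\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\vep}{\varepsilon}
\newcommand{\mq}{\mathfrak m^{[q]}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eht}{\mathbb E\!\operatorname{ht}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\norm[1]{\lVert #1\rVert}

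\begin{document}

\title{The average height of forms and high-rank subtensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The height of a system of forms is the codimension of its set of common zeros.
We study the \emph{average height} of a system, which is the expected height of a few members drawn at random.
We prove that every system of degree at most $k$ and height $h$ carries a probability distribution for which $O_{k,\vep}(h)$ random members have average height at least $(1-\vep)h/k$, and that the factor $1/k$ is best possible.
From this we obtain that a tensor of order $d$ and rank at least $\ell$ has an $\ell\times\cdots\times\ell$ subtensor of rank at least $c_d\ell$.
The conclusion holds for the geometric rank over every field, the partition rank over every perfect field, and the analytic rank over every finite field.
A separate argument gives it for the slice rank over every field.
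This establishes the linear core property of Bri\"et and Castro-Silva, and the linear bounds conjectured by Karam, for these ranks.
Lastly, we show that a random restriction of a polynomial map keeps a constant fraction of its rank with exponentially small failure probability, in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{tensor of order $d\ge2$} over a field $\F$ is a function $T:X_1\times\cdots\times X_d\to\F$, where $X_1,\ldots,X_d$ are finite sets called its \emph{sides}.
A \emph{subtensor} of $T$ is its restriction to $Y_1\times\cdots\times Y_d$ for some $Y_a\subseteq X_a$, and the \emph{size} of this subtensor is $\max_a\abs{Y_a}$.
When $d=2$, large rank always has a small witness, because a matrix of rank at least $\ell$ has a nonsingular $\ell\times\ell$ submatrix.
We ask how much of this fact survives for $d\ge3$.

Matrix rank has several extensions to higher order, and we consider the following four.
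We identify $T$ with the multilinear form on $\F^{X_1}\times\cdots\times\F^{X_d}$ whose coefficients are its entries.
\begin{itemize}
\item The \emph{partition rank} $\pr(T)$, due to Naslund~\cite{Naslund}, is the least $r$ such that $T$ is a sum of $r$ products of two multilinear forms in complementary nonempty sets of sides.
\item The \emph{slice rank} $\sr(T)$, due to Tao~\cite{Tao}, is defined in the same way, except that one factor of each product has to involve a single side.
\item The \emph{geometric rank} $\gr(T)$, due to Kopparty, Moshkovitz, and Zuiddam~\cite{KMZ}, is the codimension, over the algebraic closure of $\F$, of the set of tuples $(x_1,\ldots,x_{d-1})$ with $T(x_1,\ldots,x_{d-1},\cdot)=0$.
\item For finite $\F$, the \emph{analytic rank} $\ar(T)$, due to Gowers and Wolf~\cite{GW}, is $-\log_{\abs\F}$ of the probability that $T(x_1,\ldots,x_{d-1},\cdot)=0$ for uniformly random $x_1,\ldots,x_{d-1}$.
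\end{itemize}

The exact statement for matrices does not extend. Gowers found a tensor of order $3$ and slice rank $4$ whose subtensors of size $4$ all have slice rank at most $3$, see~\cite[Section 2]{Karam}.
Karam~\cite{Karam} proved, for a family of ranks containing the slice rank and the partition rank, that there are functions $F$ and $G$ such that every tensor of rank at least $G(\ell)$ has a subtensor of size at most $F(\ell)$ and rank at least $\ell$.
He conjectured that both functions can be taken to be linear.
Draisma and Karam~\cite{DK} obtained polynomial functions for the partition rank.
Bri\"et and Castro-Silva~\cite{BCS} were led to the same question by random restrictions of tensors, and they call a witness of linear size a \emph{linear core}.

The partition, geometric, and analytic ranks are now known to agree up to constant factors (Theorem~\ref{thm:equiv}), the last step being a recent theorem of Chen and Ye~\cite{CYfinite}.
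These comparisons do not by themselves produce a subtensor, since they take no account of the coordinates.
As far as we know, linear cores were not available for any of the four ranks in any order $d\ge3$.
Our main theorem provides them.

\begin{restatable}{theorem}{thmcore}\label{thm:core}
For every $d\ge2$ there is $c_d>0$ with the following property.
Let $T$ be a tensor of order $d$ over a field $\F$, and let $\rk$ be
\begin{enumerate}[\rm (i)]
\item the geometric rank or the slice rank, or
\item the partition rank, provided that $\F$ is perfect, or
\item the analytic rank, provided that $\F$ is finite.
\end{enumerate}
If $\ell$ is a positive integer and $\rk(T)\ge\ell$, then $T$ has a subtensor of size at most $\ell$ and rank at least $c_d\ell$.
\end{restatable}

Thus one may take $F(\ell)=G(\ell)=\lceil\ell/c_d\rceil$.
All finite fields and all fields of characteristic $0$ are perfect.
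We do not treat the partition rank over imperfect fields, nor the other ranks in Karam's family.

The \emph{strength} $\str(P)$ of a form $P$ of degree at least $2$ is the least $r$ such that $P$ is a sum of $r$ products of two forms of positive degree.
For a set $I$ of variables, $P|_I$ is obtained from $P$ by setting all other variables to zero.
Draisma and Karam~\cite{DK} proved a version of the next statement with polynomial bounds, and they pointed out that linear bounds for tensors would give linear bounds here.

\begin{restatable}{corollary}{corstrength}\label{cor:strength}
Let $d\ge2$, and let $P$ be a form of degree $d$ over a perfect field whose characteristic is $0$ or larger than $d$.
If $\ell$ is a positive integer and $\str(P)\ge\ell$, then $\str(P|_I)\ge2^{-d}c_d\ell$ for some set $I$ of at most $d\ell$ variables.
\end{restatable}

Our approach has a parallel in the work of Nguyen and Oum~\cite{NO} on graphs.
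They replaced the largest rank of a cut by the expected rank of a random cut, and showed that the two differ by a factor of at most $4$.
Their proof, which they credit to Scott, starts from a small nonsingular submatrix and deduces that a random set has large rank on average.
We use a similar comparison in the opposite direction: we first show that a small random set has large rank on average, and this yields the small witness.
The uniform distribution cannot serve this purpose, as most of a tensor may be zero, so the main task is to find a suitable distribution.

The argument applies to arbitrary forms.
A \emph{system of degree at most $k$} is a list $f=(f_1,\ldots,f_n)$ of homogeneous polynomials in finitely many variables, each of which is zero or has degree between $1$ and $k$.
For $S\subseteq[n]:=\{1,\ldots,n\}$, the \emph{height} $\hgt(S)$ is the codimension of the set of common zeros of $\{f_i:i\in S\}$ over the algebraic closure, and the height of $f$ is $\hgt([n])$.
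For a probability distribution $\mu$ on $[n]$ and a positive integer $m$, we define the \emph{average height} by
\[
\eht_{\mu,m}(f):=\E\hgt(\{i_1,\ldots,i_m\}),
\]
where $i_1,\ldots,i_m$ are drawn independently from $\mu$.
Our second theorem ties the average height to the height.

\begin{restatable}{theorem}{thmavg}\label{thm:avg}
Let $f=(f_1,\ldots,f_n)$ be a system of degree at most $k$ and height $h\ge1$ over any field.
Then there is a probability distribution $\mu$ on $[n]$ such that
\[
(1-\vep)^2\,\frac hk\le\eht_{\mu,m}(f)\le h
\]
whenever $0<\vep<1$ and $m\ge\frac4\vep\lceil h/k\rceil\ln(2k/\vep)$.
\end{restatable}

Our third theorem shows that the factor $1/k$ cannot be improved, even if the members are chosen in the best possible way rather than at random.

\begin{restatable}{theorem}{thmsharp}\label{thm:sharp}
For every integer $k\ge2$ and all reals $\vep,C>0$, there is a system of monomials of degree $k$, of some height $h\ge1$, such that $\hgt(S)\le(1/k+\vep)h$ whenever $\abs S\le Ch$.
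\end{restatable}

Our last theorem concerns uniformly random restrictions.
Bri\"et and Castro-Silva~\cite{BCS} proved that such a restriction keeps a constant fraction of the rank, for every \emph{natural} rank function (defined in Section~\ref{sec:restriction}).
For tensors their failure probability is exponentially small in the rank.
For polynomial maps they prove that it tends to zero, with much weaker bounds.
We close this gap, with no assumption on the characteristic.
A \emph{$\sigma$-random} subset of $[n]$ contains each element independently with probability $\sigma$.

\begin{restatable}{theorem}{thmrestriction}\label{thm:restriction}
For every integer $d\ge1$ and every $\sigma\in(0,1]$, there are $C,\kappa>0$ with the following property.
Let $\rk$ be a natural rank function on polynomial maps of degree at most $d$, let $\phi$ be such a map in $n$ variables, and let $I$ be a $\sigma$-random subset of $[n]$.
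Then
\[
\Prob\bigl(\rk(\phi|_I)\ge\kappa\rk(\phi)\bigr)\ge1-Ce^{-\kappa\rk(\phi)}.
\]
\end{restatable}

The remaining sections are arranged as follows.
Section~\ref{sec:prelim} collects the known facts that we use.
Section~\ref{sec:weight} constructs the distribution $\mu$, and Section~\ref{sec:avg} proves Theorem~\ref{thm:avg}.
Theorem~\ref{thm:core} and Corollary~\ref{cor:strength} are proved in Section~\ref{sec:core}, Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}, and Theorem~\ref{thm:restriction} in Section~\ref{sec:restriction}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions on forms}
Let $f=(f_1,\ldots,f_n)$ be a system of degree at most $k$ in $N$ variables over $\F$, and let $\overline\F$ be the algebraic closure of $\F$.
For $S\subseteq[n]$, let $Z(S)\subseteq\overline\F{}^N$ be the set of common zeros of $\{f_i:i\in S\}$, so that $\hgt(S)=N-\dim Z(S)$.
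By a \emph{cone} we mean a nonempty Zariski closed subset of $\overline\F{}^N$ that is invariant under scalar multiplication.
The set $Z(S)$ and its irreducible components are cones, and in particular they contain the origin.
The degree of an irreducible cone is the degree of the corresponding projective variety, and $\{0\}$ has degree $1$.

The next lemma lists standard consequences of the dimension theorem, B\'ezout's theorem, and Noether normalization, see~\cite[Sections I.1 and I.7]{Hartshorne}.

\begin{lemma}\label{lem:standard}
The following hold.
\begin{enumerate}[\rm (i)]
\item For all $S,S'\subseteq[n]$, we have $\hgt(S)\le\abs S$ and $\hgt(S)\le\hgt(S\cup S')\le\hgt(S)+\hgt(S')$.
\item Let $C$ be an irreducible cone on which $f_i$ does not vanish identically.
Then every irreducible component of $C\cap Z(\{i\})$ has codimension $\codim C+1$, and the degrees of these components add up to at most $k\deg C$.
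\item If $f$ has height $h$, then there are $N-h$ linear forms over $\overline\F$ whose only common zero in $Z([n])$ is the origin.
\end{enumerate}
\end{lemma}

Heights can always be realized in positive characteristic.

\begin{lemma}\label{lem:reduction}
For every system of degree at most $k$ over a field of characteristic $0$, there is a system of degree at most $k$ over a finite field that has the same function $\hgt$.
\end{lemma}
\begin{proof}
The coefficients generate a domain $A$ that is finitely generated over $\mathbb Z$.
For each $S$, the equations $f_i=0$ with $i\in S$ define a scheme of finite type over $A$.
The dimension of its fibers is constant on a nonempty open subset of $\operatorname{Spec}A$, see~\cite[\S9.2]{EGA}, and the generic fiber has dimension $\dim Z(S)$.
There are finitely many sets $S$, so some maximal ideal of $A$ lies in all of these open sets.
Its residue field is finite, and we reduce the system modulo this ideal.
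\end{proof}

\subsection{Ranks of tensors}
Let $T:X_1\times\cdots\times X_d\to\F$ be a tensor.
For $S\subseteq X_d$, we write $T_S$ for the restriction of $T$ to $X_1\times\cdots\times X_{d-1}\times S$.
For $i\in X_d$, the \emph{slice} $t_i$ is the function $T(\cdot,\ldots,\cdot,i)$ on $X_1\times\cdots\times X_{d-1}$.
Viewed as multilinear forms, the slices make up a system of degree at most $d-1$, and for this system
\begin{equation}\label{eq:grht}
\gr(T_S)=\hgt(S).
\end{equation}
Although the definition of $\gr$ singles out the last side, its value does not change when the sides are permuted~\cite{KMZ}.

We use the following comparison only for parts (ii) and (iii) of Theorem~\ref{thm:core} and for Corollary~\ref{cor:strength}.

\begin{theorem}[\cite{CYstable,CYinfinite,CYfinite,CM,MZ}]\label{thm:equiv}
For every $d\ge2$ there is $C_d\ge1$ such that the following hold for every tensor $T$ of order $d$ over a field $\F$.
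\begin{enumerate}[\rm (i)]
\item If $\F$ is perfect, then $\gr(T)\le\pr(T)\le C_d\gr(T)$.
\item If $\F$ is finite, then $\gr(T)/C_d\le\ar(T)\le C_d\gr(T)$.
\end{enumerate}
\end{theorem}

Part (i) is due to Cohen and Moshkovitz~\cite{CM} for algebraically closed fields, and to Chen and Ye~\cite{CYinfinite} for infinite perfect fields.
Part (ii) is due to Chen and Ye~\cite{CYstable}, and Moshkovitz and Zhu~\cite{MZ} made the constant independent of the field.
For finite fields, (i) follows from (ii) and the linear bound on $\pr(T)$ in terms of $\ar(T)$ in~\cite[Theorem 1.1]{CYfinite}.

\section{A weight function involving heights}\label{sec:weight}

Let $f=(f_1,\ldots,f_n)$ be a system of degree at most $k$ and height $h$.
For $w:[n]\to[0,\infty)$ and $S\subseteq[n]$, put $w(S):=\sum_{i\in S}w(i)$.
We call $w$ \emph{feasible} if
\[
w(S)\le\hgt(S)\quad\text{for all }S\subseteq[n].
\]
For instance, if $f$ consists of the squarefree monomials given by the edges of a hypergraph, then the height is the minimum size of a transversal, and every fractional matching is feasible.
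The goal of this section is the following analogue of the fact that a $k$-uniform hypergraph with transversal number $h$ has a fractional matching of weight at least $h/k$.

\begin{proposition}\label{prop:weight}
Every system of degree at most $k$ and height $h$ has a feasible function $w$ with $w([n])=h/k$.
\end{proposition}

By Lemma~\ref{lem:reduction}, we may assume throughout this section that $\F$ is algebraically closed and has characteristic $p>0$.
Let $R:=\F[x_1,\ldots,x_N]$ and $\mathfrak m:=(x_1,\ldots,x_N)$.
For a power $q>1$ of $p$, let $\mq:=(x_1^q,\ldots,x_N^q)$.
Note that $g^q\in\mq$ for every $g\in\mathfrak m$.
We say that a tuple $(m_1,\ldots,m_n)$ of nonnegative integers is \emph{$q$-admissible} if
\[
f_1^{m_1}\cdots f_n^{m_n}\notin\mq .
\]
The largest sum of a $q$-admissible tuple, divided by $q$, tends to the $F$-pure threshold of Takagi and Watanabe~\cite{TW}.
The next two lemmas adapt the usual proofs that this threshold lies between $h/k$ and $h$.
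What matters for us is the individual exponents, rather than only their sum.

\begin{lemma}\label{lem:upper}
If $(m_1,\ldots,m_n)$ is $q$-admissible, then $\sum_{i\in S}m_i\le(q-1)\hgt(S)$ for every $S\subseteq[n]$.
\end{lemma}
\begin{proof}
Let $s:=\hgt(S)$, and let $\mathfrak p$ be the prime ideal of an irreducible component of $Z(S)$ of codimension $s$.
Then $f_i\in\mathfrak p$ for all $i\in S$, and $\mathfrak p\subseteq\mathfrak m$ because the component contains the origin.
The local ring $R_{\mathfrak p}$ is regular of dimension $s$, so its maximal ideal is generated by some $y_1,\ldots,y_s\in\mathfrak p$.

Suppose that $\sum_{i\in S}m_i>s(q-1)$, and put $g:=\prod_{i\in S}f_i^{m_i}$.
Every monomial of degree more than $s(q-1)$ in $y_1,\ldots,y_s$ is divisible by some $y_j^q$, and so $g\in(y_1^q,\ldots,y_s^q)R_{\mathfrak p}$.
Clearing denominators, we find $u\in R\setminus\mathfrak p$ and $r_1,\ldots,r_s\in R$ with
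\[
u^qg=\sum_{j=1}^sy_j^qr_j .
\]
As $\F$ is perfect, every $r\in R$ has a unique expression $r=\sum_a(r^{(a)})^qx^a$ with $r^{(a)}\in R$, where $a$ ranges over $\{0,\ldots,q-1\}^N$.
Comparing these expressions on the two sides gives
\[
u\,g^{(a)}=\sum_{j=1}^sy_j\,r_j^{(a)}\in\mathfrak p\quad\text{for every }a.
\]
Hence $g^{(a)}\in\mathfrak p\subseteq\mathfrak m$ for every $a$, and therefore $g\in\mq$.
This contradicts admissibility, since $g$ divides $f_1^{m_1}\cdots f_n^{m_n}$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is a number $D$, depending on $f$ but not on $q$, such that for every power $q>1$ of $p$ some $q$-admissible tuple satisfies
\[
k(m_1+\cdots+m_n)\ge h(q-1)-D.
\]
\end{lemma}
\begin{proof}
Let $z_1,\ldots,z_{N-h}$ be the linear forms given by Lemma~\ref{lem:standard}(iii).
By the Nullstellensatz, $R/(f_1,\ldots,f_n,z_1,\ldots,z_{N-h})$ has finite dimension over $\F$.
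Let $B$ be a finite set of monomials whose images span this quotient, and let $D$ be the largest degree of a member of $B$.
By induction on the degree, every form in $R$ is an $\F$-linear combination of products
\begin{equation}\label{eq:product}
b\cdot f_1^{m_1}\cdots f_n^{m_n}\cdot z_1^{e_1}\cdots z_{N-h}^{e_{N-h}}\qquad(b\in B)
\end{equation}
of the same degree.

We apply this to $x_1^{q-1}\cdots x_N^{q-1}$, which is not in $\mq$.
It follows that some product \eqref{eq:product} of degree $N(q-1)$ lies outside $\mq$.
For this product, $(m_1,\ldots,m_n)$ is $q$-admissible, and $e_j\le q-1$ for all $j$ because $z_j^q\in\mq$.
Counting degrees, we get
\[
N(q-1)\le D+k(m_1+\cdots+m_n)+(N-h)(q-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
For the tuple in Lemma~\ref{lem:lower}, the function $i\mapsto m_i/(q-1)$ is feasible by Lemma~\ref{lem:upper}, and its total weight is at least $h/k-D/(k(q-1))$.
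The feasible functions form a compact set, so letting $q$ tend to infinity gives a feasible function of total weight at least $h/k$.
A suitable multiple of it has total weight exactly $h/k$ and is still feasible.
\end{proof}

\section{Average height}\label{sec:avg}

The height is not submodular, and a new equation may cut some components of the zero set while containing the others.
To follow all components at once, we count them with their degrees and discount them by their codimensions.

\begin{lemma}\label{lem:sample}
Let $f=(f_1,\ldots,f_n)$ be a system of degree at most $k$, and let $w$ be a feasible function with $W:=w([n])>0$.
Let $i_1,\ldots,i_m$ be drawn independently from the distribution $\mu:=w/W$.
Then for $0<\vep<1$,
\[
\Prob\bigl(\hgt(\{i_1,\ldots,i_m\})\le(1-\vep)W\bigr)\le(2k/\vep)^We^{-\vep m/2}.
\]
\end{lemma}
\begin{proof}
Put $s:=(1-\vep)W$ and $\lambda:=2k/\vep$.
We define lists $\mathcal C_0,\ldots,\mathcal C_m$ of irreducible cones, with repetitions allowed.
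The only member of $\mathcal C_0$ is the whole space.
To obtain $\mathcal C_t$ from $\mathcal C_{t-1}$, we keep each member on which $f_{i_t}$ vanishes identically, and we replace every other member $C$ by the irreducible components of $C\cap Z(\{i_t\})$.
Thus the union of the members of $\mathcal C_t$ is $Z(\{i_1,\ldots,i_t\})$.
Let
\[
\Phi_t:=\sum_{C\in\mathcal C_t,\ \codim C\le s}\lambda^{-\codim C}\deg C,
\]
so that $\Phi_0=1$.

Fix $i_1,\ldots,i_{t-1}$, and consider a member $C$ of $\mathcal C_{t-1}$.
If $\codim C>s$, then neither $C$ nor any cone replacing it contributes to $\Phi_t$.
Suppose that $\codim C\le s$, and let $S$ be the set of all $i$ such that $f_i$ vanishes identically on $C$.
Since $C\subseteq Z(S)$, feasibility gives
\[
w(S)\le\hgt(S)\le\codim C\le(1-\vep)W,
\]
and so $C$ is kept with probability at most $1-\vep$.
If $C$ is replaced, then by Lemma~\ref{lem:standard}(ii) the new cones together contribute at most $k/\lambda=\vep/2$ times the contribution of $C$.
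Summing over $C$, we obtain
\[
\E(\Phi_t\mid i_1,\ldots,i_{t-1})\le(1-\vep/2)\,\Phi_{t-1},
\]
and therefore $\E\Phi_m\le e^{-\vep m/2}$.

If $\hgt(\{i_1,\ldots,i_m\})\le s$, then some member of $\mathcal C_m$ has codimension at most $s$, which forces $\Phi_m\ge\lambda^{-s}\ge\lambda^{-W}$.
Markov's inequality finishes the proof.
\end{proof}

Theorem~\ref{thm:avg} now follows quickly.

\thmavg*
\begin{proof}
The upper bound holds by Lemma~\ref{lem:standard}(i).
For the lower bound, take $w$ from Proposition~\ref{prop:weight}, and let $W:=h/k$ and $\mu:=w/W$.
By the assumption on $m$, the bound in Lemma~\ref{lem:sample} is at most
\[
(2k/\vep)^{W-2\lceil W\rceil}\le\frac{\vep}{2k}\le\vep .
\]
So the height of the sample exceeds $(1-\vep)W$ with probability at least $1-\vep$, and its expectation is at least $(1-\vep)^2W$.
\end{proof}

\section{Upper bound on the size of high-rank subtensors}\label{sec:core}

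In this section we prove Theorem~\ref{thm:core}.
We first reduce it to a statement about one side, and then verify that statement for the geometric rank and for the slice rank.

\subsection{Restricting one side at a time}

\begin{lemma}\label{lem:oneside}
Let $\rk$ be the geometric rank or the slice rank, and let $\alpha,\beta$ be positive integers.
Suppose that every tensor $T$ of order $d$ over $\F$ has a set $S\subseteq X_d$ with
\[
\abs S\le\beta\rk(T)\quad\text{and}\quad\rk(T_S)\ge\rk(T)/\alpha.
\]
Then for every positive integer $\ell$, every tensor of order $d$ over $\F$ with rank at least $\ell$ has a subtensor of size at most $\ell$ and rank at least $\ell/(\alpha\beta)^d$.
\end{lemma}
\begin{proof}
The function $S\mapsto\rk(T_S)$ is integer-valued, monotone, subadditive, and at most $\abs S$.
For the geometric rank this is \eqref{eq:grht} together with Lemma~\ref{lem:standard}(i), and for the slice rank it is immediate from the definition.

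We claim that every $T$ has a set $S'\subseteq X_d$ with $\abs{S'}\le\ell$ and $\rk(T_{S'})\ge\min(\ell,\rk(T))/(\alpha\beta)$.
Deleting one element of $X_d$ lowers the rank by at most $1$, so we may assume that $\rk(T)\le\ell$.
The set $S$ in the hypothesis then has at most $\beta\ell$ elements, and we split it into $\beta$ parts with at most $\ell$ elements each.
By subadditivity, one of the parts is as claimed.

Both ranks are invariant under permuting the sides, so we may apply the claim to each of the $d$ sides in turn.
\end{proof}

\begin{proposition}\label{prop:gr}
Every tensor $T$ of order $d$ has a set $S\subseteq X_d$ with
\[
\abs S\le\lceil8\ln(4d-4)\rceil\gr(T)\quad\text{and}\quad\gr(T_S)\ge\frac{\gr(T)}{4(d-1)}.
\]
\end{proposition}
\begin{proof}
We may assume that $h:=\gr(T)\ge1$.
We apply Theorem~\ref{thm:avg} to the system of slices, with $k=d-1$, $\vep=1/2$, and $m=\lceil8\ln(4k)\rceil h$.
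The average height is at least $h/(4k)$, so some sample has at least this height.
Let $S$ be that sample, and use \eqref{eq:grht}.
\end{proof}

\subsection{Slice rank}
For $d\ge4$ the slice rank can be much larger than the geometric rank, so it needs its own argument.
Here we average two fractional decompositions in place of many random samples.
These decompositions are the ones behind Kempf's optimal one-parameter subgroups~\cite{Kempf} and Derksen's $G$-stable rank~\cite{Derksen}, and the greedy procedure follows the construction of core-sets by B\u{a}doiu and Clarkson~\cite{BC}.

A \emph{weighting} of a finite-dimensional vector space $U$ is a function $\omega:U\to\mathbb R\cup\{\infty\}$ for which there is a basis $e_1,\ldots,e_r$, called \emph{adapted}, such that all $\omega(e_j)$ are real and
\[
\omega\Bigl(\sum_jc_je_j\Bigr)=\min\{\omega(e_j):c_j\ne0\}.
\]
In particular $\omega(0)=\infty$.
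The sets $\{\omega\ge s\}$ form a chain of subspaces, and their dimensions determine the multiset of the values $\omega(e_j)$.
So $\norm\omega^2:=\sum_j\omega(e_j)^2$ does not depend on the adapted basis.
We need two standard facts.
\begin{itemize}
\item For any two chains of subspaces, there is a basis such that each of these subspaces is spanned by a part of it.
Hence any two weightings of $U$ have a common adapted basis.
Likewise, given a weighting and a hyperplane, there is an adapted basis all but one of whose members lie in the hyperplane.
\item Weightings $\omega_1,\ldots,\omega_{d-1}$ of spaces $V_1,\ldots,V_{d-1}$ induce a weighting $\omega_\otimes$ of $V_1\otimes\cdots\otimes V_{d-1}$.
Products of adapted basis vectors form an adapted basis for it, and the weight of a product is the sum of the weights of its factors.
The result does not depend on the adapted bases, as $\{\omega_\otimes\ge s\}$ is the sum of the spaces $\{\omega_1\ge s_1\}\otimes\cdots\otimes\{\omega_{d-1}\ge s_{d-1}\}$ over all $s_1+\cdots+s_{d-1}\ge s$.
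\end{itemize}

Fix a tensor $T$ of order $d$.
For $a<d$, let $V_a:=\F^{X_a}$, so that every slice $t_i$ belongs to $V:=V_1\otimes\cdots\otimes V_{d-1}$.
For $u\in\F^{X_d}$, let $\tau(u):=\sum_iu_it_i$.
For subspaces $A_a\subseteq V_a$, we write
\[
\langle A_1,\ldots,A_{d-1}\rangle:=\sum_{a<d}V_1\otimes\cdots\otimes A_a\otimes\cdots\otimes V_{d-1}.
\]
For $S\subseteq X_d$, we regard $\F^S$ as a coordinate subspace of $\F^{X_d}$.
A \emph{cover} of $S$ is a tuple $\omega=(\omega_1,\ldots,\omega_d)$ of weightings of $V_1,\ldots,V_{d-1},\F^S$ such that
\begin{equation}\label{eq:cover}
\omega_\otimes(\tau(u))\ge1+\omega_d(u)\quad\text{for all }u\in\F^S.
\end{equation}
It is enough to check \eqref{eq:cover} on a basis adapted to $\omega_d$.
Let $\norm\omega^2:=\sum_{a=1}^d\norm{\omega_a}^2$, and let $\theta(S)$ be the infimum of $\norm\omega^2$ over all covers of $S$.
Clearly $\theta(\emptyset)=0$.

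\begin{lemma}\label{lem:theta}
For every $S\subseteq X_d$, we have $\theta(S)\le\sr(T_S)$.
\end{lemma}
\begin{proof}
Take a decomposition of $T_S$ with $\sr(T_S)$ terms, and assign each term to a side on which it has a linear factor.
For $a<d$, let $A_a\subseteq V_a$ be spanned by the linear factors assigned to side $a$.
Let $H\subseteq\F^S$ be the common kernel of those assigned to side $d$.
Then $\sum_{a<d}\dim A_a+\codim H\le\sr(T_S)$ and $\tau(H)\subseteq\langle A_1,\ldots,A_{d-1}\rangle$.

Give weight $1$ to a basis of $A_a$ and weight $0$ to its extension to a basis of $V_a$.
Give weight $0$ to a basis of $H$ and weight $-1$ to its extension to a basis of $\F^S$.
This defines a cover $\omega$ with $\norm\omega^2\le\sr(T_S)$.
\end{proof}

The next lemma says that if no single slice raises $\theta$ noticeably, then $S$ already accounts for the slice rank of the whole tensor.

\begin{lemma}\label{lem:stuck}
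Let $S\subseteq X_d$.
If $\theta(S\cup\{i\})<\theta(S)+\frac1{8d}$ for all $i\in X_d\setminus S$, then
\[
\sr(T)\le\abs S+4(d-1)^2\theta(S).
\]
\end{lemma}
\begin{proof}
Let $\eta>0$ be so small that $\frac1{8d}+\eta\le\frac1{4(2d-1)}$, and fix a cover $\omega$ of $S$ with $\norm\omega^2\le\theta(S)+\eta$.
We claim that
\begin{equation}\label{eq:claim}
t_i\in\tau(\F^S)+\{\omega_\otimes\ge1/2\}\quad\text{for every }i\in X_d.
\end{equation}
This is trivial for $i\in S$, so let $i\notin S$.
Choose a cover $\omega'$ of $S\cup\{i\}$ with $\norm{\omega'}^2<\theta(S)+\frac1{8d}$.
There is a basis adapted to $\omega'_d$ that consists of a basis of $\F^S$ and one more vector $u$.
Let $\gamma:=\omega'_d(u)$.
Restricting $\omega'_d$ to $\F^S$ and keeping the other weightings, we get a cover $\omega''$ of $S$ with $\norm{\omega''}^2=\norm{\omega'}^2-\gamma^2$.

For each $a\in[d]$, choose a basis adapted to both $\omega_a$ and $\omega''_a$.
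Let $\delta_a$ be the Euclidean distance between the two lists of weights on this basis, and let $\bar\omega_a$ be the weighting given by their average.
Then $\bar\omega$ is a cover of $S$.
Indeed, let $e$ be a member of the chosen basis of $\F^S$, and expand $\tau(e)$ in the product of the other chosen bases.
Every product that occurs has weight at least $1+\omega_d(e)$ under $\omega_\otimes$ and at least $1+\omega''_d(e)$ under $\omega''_\otimes$, hence at least $1+\bar\omega_d(e)$ under $\bar\omega_\otimes$.

By the parallelogram law,
\[
\theta(S)\le\norm{\bar\omega}^2=\frac12\norm\omega^2+\frac12\bigl(\norm{\omega'}^2-\gamma^2\bigr)-\frac14\sum_{a=1}^d\delta_a^2 ,
\]
and so
\[
\gamma^2+\frac12\sum_{a<d}\delta_a^2\le\norm\omega^2+\norm{\omega'}^2-2\theta(S)\le\eta+\frac1{8d}\le\frac1{4(2d-1)}.
\]
The Cauchy--Schwarz inequality now gives
\[
\Bigl(\abs\gamma+\sum_{a<d}\delta_a\Bigr)^2\le(2d-1)\Bigl(\gamma^2+\frac12\sum_{a<d}\delta_a^2\Bigr)\le\frac14 .
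\]
On each member of the product basis of $V$, the weightings $\omega_\otimes$ and $\omega'_\otimes=\omega''_\otimes$ differ by at most $\sum_{a<d}\delta_a$.
Therefore
\[
\omega_\otimes(\tau(u))\ge\omega'_\otimes(\tau(u))-\sum_{a<d}\delta_a\ge1+\gamma-\sum_{a<d}\delta_a\ge\frac12 .
\]
As $u\in\F^{S\cup\{i\}}$ and $u_i\ne0$, this proves \eqref{eq:claim}.

For $a<d$, let $A_a:=\{\omega_a\ge\frac1{2(d-1)}\}$.
Then $\sum_{a<d}\dim A_a\le4(d-1)^2\norm\omega^2$.
A product of weight at least $1/2$ has a factor of weight at least $\frac1{2(d-1)}$, and so $\{\omega_\otimes\ge1/2\}\subseteq\langle A_1,\ldots,A_{d-1}\rangle$.
By \eqref{eq:claim}, $T$ is the sum of $\abs S$ tensors of the form $t_j\otimes v_j$, with $j\in S$ and $v_j\in\F^{X_d}$, and a tensor in $\langle A_1,\ldots,A_{d-1}\rangle\otimes\F^{X_d}$.
Hence
\[
\sr(T)\le\abs S+\sum_{a<d}\dim A_a\le\abs S+4(d-1)^2(\theta(S)+\eta),
\]
and we let $\eta$ tend to $0$.
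\end{proof}

\begin{proposition}\label{prop:sr}
Every tensor $T$ of order $d$ has a set $S\subseteq X_d$ with
\[
\abs S\le8d\sr(T)\quad\text{and}\quad\sr(T_S)\ge\frac{\sr(T)}{5d^2}.
\]
\end{proposition}
\begin{proof}
Starting from the empty set, we keep adding an element that raises $\theta$ by at least $\frac1{8d}$ until there is none.
The final set $S$ satisfies $\abs S\le8d\,\theta(S)$, and so $\abs S\le8d\sr(T)$ by Lemma~\ref{lem:theta}.
By Lemmas~\ref{lem:stuck} and~\ref{lem:theta},
\[
\sr(T)\le\bigl(8d+4(d-1)^2\bigr)\theta(S)=(4d^2+4)\,\theta(S)\le5d^2\sr(T_S).\qedhere
\]
\end{proof}

\subsection{Linear cores}
We have all the ingredients for the main theorem and its corollary.

\thmcore*
\begin{proof}
Lemma~\ref{lem:oneside}, applied with Propositions~\ref{prop:gr} and~\ref{prop:sr}, proves (i) with some constant $c>0$ that depends only on $d$.

In cases (ii) and (iii), Theorem~\ref{thm:equiv} gives $\gr(T)\ge\ell/C_d$.
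Since the geometric rank is an integer, $\gr(T)\ge\ell':=\lceil\ell/C_d\rceil$, and $1\le\ell'\le\ell$.
By (i), $T$ has a subtensor $T'$ of size at most $\ell'$ with $\gr(T')\ge c\ell'$.
Using Theorem~\ref{thm:equiv} again, we get $\rk(T')\ge\gr(T')/C_d\ge c\ell/C_d^2$.
So $c_d:=c/C_d^2$ works in all cases.
\end{proof}

\corstrength*
\begin{proof}
Suppose that $P$ has $N$ variables.
As $d!$ is invertible, there is a unique symmetric tensor $T$ on $[N]^d$ with $P(x)=T(x,\ldots,x)$.
We have
\[
\str(P)\le\pr(T)\le2^d\str(P).
\]
The first inequality follows by substituting $x$ in every side.
The second holds because the symmetric tensor of a product of forms of degrees $e$ and $d-e$ has partition rank at most $\binom de$.

By Theorem~\ref{thm:core}, the restriction of $T$ to some $Y_1\times\cdots\times Y_d$ with all $\abs{Y_a}\le\ell$ has partition rank at least $c_d\ell$.
Let $I:=Y_1\cup\cdots\cup Y_d$.
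The symmetric tensor of $P|_I$ is the restriction of $T$ to $I^d$, whose partition rank is also at least $c_d\ell$.
The second inequality, applied to $P|_I$, gives the result.
\end{proof}

\section{Systems whose small subsystems have low height}\label{sec:sharp}

We turn to Theorem~\ref{thm:sharp}.
We construct a hypergraph in which every transversal uses almost all vertices, although any linear number of edges can be met by little more than a $1/k$ fraction of the vertices.
The construction is modeled on the Frankl--R\"odl graphs~\cite{FR}, which play a similar role for vertex covers.

We use McDiarmid's inequality~\cite{McDiarmid} in the following form.
Let $g$ be a real function on $[k]^t$ that changes by at most $1$ when one coordinate changes.
Then $\Prob(g\le\E g-a)\le e^{-2a^2/t}$ for all $a\ge0$ under the uniform distribution.

\thmsharp*
\begin{proof}
Choose $\delta\in(0,1)$ with $(1/k+\delta C)/(1-\delta)\le1/k+\vep$, and then an integer $t\ge1$ with $k\sqrt{t\ln(1/\delta)/2}\le\delta t$.
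Let $V:=[k]^t$.
A set $\{u^1,\ldots,u^k\}$ of $k$ points of $V$ is an \emph{edge} if $\{u^1_j,\ldots,u^k_j\}=[k]$ for at least $(1-\delta)t$ coordinates $j$.
We take one variable $x_u$ for each $u\in V$, and one monomial $\prod_{u\in e}x_u$ for each edge $e$.
The zero set of a family of these monomials is a union of coordinate subspaces, and its codimension is the minimum size of a subset of $V$ meeting all the corresponding edges.

We first show that the height $h$ of the whole system is at least $(1-\delta)\abs V$.
It suffices to find an edge inside every $A\subseteq V$ with $\abs A>\delta\abs V$.
Let $g(u)$ be the Hamming distance from $u$ to $A$.
Then $\delta<\Prob(g=0)\le e^{-2(\E g)^2/t}$, and so $k\,\E g\le\delta t$ by the choice of $t$.
Let $\pi_1,\ldots,\pi_t$ be independent uniformly random permutations of $[k]$, and put $v^i:=(\pi_1(i),\ldots,\pi_t(i))$ for $i\in[k]$.
Each $v^i$ is uniformly distributed on $V$, so some choice of the permutations satisfies $g(v^1)+\cdots+g(v^k)\le\delta t$.
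Let $u^i$ be a point of $A$ nearest to $v^i$.
In at least $(1-\delta)t$ coordinates, $u^i$ agrees with $v^i$ for every $i$.
Hence $u^1,\ldots,u^k$ are distinct and form an edge inside $A$.

Now let $S$ be a set of at most $Ch\le C\abs V$ edges.
For $j\in[t]$, the set $V_j:=\{u\in V:u_j=1\}$ has $\abs V/k$ points.
Every edge is disjoint from $V_j$ for at most $\delta t$ values of $j$, so some $V_j$ is disjoint from at most $\delta\abs S$ edges of $S$.
Adding one point from each of these edges to $V_j$, we obtain
\[
\hgt(S)\le\frac{\abs V}k+\delta C\abs V\le\frac{1/k+\delta C}{1-\delta}\,h\le\Bigl(\frac1k+\vep\Bigr)h.\qedhere
\]
\end{proof}

\section{Random restrictions of polynomial maps}\label{sec:restriction}

A \emph{polynomial map} of degree at most $d$ in $n$ variables is a tuple $\phi$, of some fixed length, of polynomials of degree at most $d$ in $x_1,\ldots,x_n$.
For $I\subseteq[n]$, the map $\phi|_I$ is obtained by setting $x_i=0$ for all $i\notin I$.
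Following~\cite{BCS}, a nonnegative function $\rk$ on such maps is a \emph{natural rank function} if $\rk(0)=0$ and, for all maps $\phi,\psi$ and all $I,J\subseteq[n]$,
\begin{enumerate}[(i)]
\item $\rk(-\phi)=\rk(\phi)$ and $\rk(\phi+\psi)\le\rk(\phi)+\rk(\psi)$,
\item $\rk(\phi|_I)\le\rk(\phi)$, and
\item $\rk(\phi|_{I\cup J})\le\rk(\phi|_I)+\abs J$.
\end{enumerate}

The idea is that if restrictions of low rank are not too rare, then there are $d+1$ of them that delete almost disjoint sets of variables, and $\phi$ can be recovered from these.
To find them we use a coupling in the manner of Marton~\cite{Marton}.

\begin{lemma}\label{lem:coupling}
Let $0<\beta\le1$ and $\eta:=\beta/e^2$.
Let $\mathcal A$ be a family of subsets of $[n]$ that contains an $\eta$-random set with probability $\delta>0$.
If $W$ is a $\beta$-random subset of $[n]$, then
\[
\E\min_{A\in\mathcal A}\abs{A\setminus W}\le\ln(1/\delta).
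\]
\end{lemma}
\begin{proof}
Let $A$ be an $\eta$-random set conditioned to lie in $\mathcal A$, and let $p_i$ be the conditional probability that $i\in A$ given $A\cap[i-1]$.
The relative entropy of $A$ with respect to an $\eta$-random set is $\ln(1/\delta)$.
By the chain rule,
\[
\ln(1/\delta)=\sum_{i=1}^n\E K(p_i),\quad\text{where }K(p):=p\ln\frac p\eta+(1-p)\ln\frac{1-p}{1-\eta}\ge0 .
\]
The second term of $K(p)$ is at least $\eta-p$, and so $K(p)\ge2p+\eta-p\ge p$ when $p>\beta$.
Thus $\max(p-\beta,0)\le K(p)$ for all $p\in[0,1]$.

We generate $A$ and $W$ together from independent uniform variables $\xi_1,\ldots,\xi_n\in[0,1]$, putting $i\in A$ if $\xi_i<p_i$ and $i\in W$ if $\xi_i<\beta$.
Both sets have the required distributions, and
\[
\E\abs{A\setminus W}=\sum_{i=1}^n\E\max(p_i-\beta,0)\le\ln(1/\delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:onestep}
Let $\eta:=1/(e^2(d+1))$, and let $\phi$ be a polynomial map of degree at most $d$ in $n$ variables with $\rk(\phi)=r$.
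If $I$ is a $(1-\eta)$-random subset of $[n]$, then
\[
\Prob\bigl(\rk(\phi|_I)\le2^{-d-2}r\bigr)\le e^{-r/(2d+2)}.
\]
\end{lemma}
\begin{proof}
Let $\delta$ be the probability in question, which we may assume to be positive.
Let $\mathcal A$ be the family of all $A\subseteq[n]$ with $\rk(\phi|_{[n]\setminus A})\le2^{-d-2}r$.
In a uniformly random partition of $[n]$ into parts $W_0,\ldots,W_d$, each part is $\frac1{d+1}$-random.
By Lemma~\ref{lem:coupling}, there are such a partition and sets $A_0,\ldots,A_d\in\mathcal A$ for which $B:=\bigcup_j(A_j\setminus W_j)$ has at most $(d+1)\ln(1/\delta)$ elements.

For $J\subseteq\{0,\ldots,d\}$, let $\psi_J$ be obtained from $\phi$ by setting the variables in $B\cup\bigcup_{j\in J}W_j$ to zero.
A monomial of degree at most $d$ avoids at least one of the $d+1$ parts.
If it also avoids $B$, then it survives in $\psi_J$ exactly when it avoids $W_j$ for all $j\in J$.
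Therefore
\[
\sum_{J\subseteq\{0,\ldots,d\}}(-1)^{\abs J}\psi_J=0 .
\]
If $j\in J$, then $A_j\subseteq B\cup W_j$, so $\psi_J$ is a restriction of $\phi|_{[n]\setminus A_j}$ and has rank at most $2^{-d-2}r$ by (ii).
By (i), it follows that $\rk(\psi_\emptyset)\le(2^{d+1}-1)2^{-d-2}r\le r/2$.
Finally (iii) gives
\[
r\le\rk(\psi_\emptyset)+\abs B\le r/2+(d+1)\ln(1/\delta),
\]
which is the desired bound on $\delta$.
\end{proof}

Repeating this step a bounded number of times proves our last theorem.

\thmrestriction*
\begin{proof}
Let $\eta$ be as in Lemma~\ref{lem:onestep}, and let $t$ be the least positive integer with $(1-\eta)^t\le\sigma$.
We may couple $I$ with independent $(1-\eta)$-random sets $I_1,\ldots,I_t$ so that $I\supseteq I_1\cap\cdots\cap I_t$.
Let $r_0:=\rk(\phi)$, let $r_j$ be the rank of the restriction of $\phi$ to $I_1\cap\cdots\cap I_j$, and put $\kappa:=2^{-(d+2)t}/(2d+2)$.

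Fix $j\in[t]$, and condition on $I_1,\ldots,I_{j-1}$ such that $r_{j-1}\ge2^{-(d+2)(j-1)}r_0$.
By Lemma~\ref{lem:onestep}, the probability that $r_j<2^{-(d+2)j}r_0$ is at most $e^{-r_{j-1}/(2d+2)}\le e^{-\kappa r_0}$.
So with probability at least $1-te^{-\kappa r_0}$, we have
\[
\rk(\phi|_I)\ge r_t\ge2^{-(d+2)t}r_0\ge\kappa r_0 .
\]
The theorem follows with $C:=t$.
\end{proof}

\end{document}
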